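\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Mass formula and Mumford monodromy]{Deuring's mass formula for families with Mumford monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
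\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}

\begin{abstract}
Sheng and Zuo proved that the Newton polygon of a Mumford family, reduced at a prime of norm $q$ over an unramified $p\geq5$, jumps at exactly $(q-1)(g-1)$ points, all of them supersingular. We drop the restriction on $p$, and then the assumption that the family comes from characteristic zero. In every characteristic, an abelian scheme over a projective curve with the $\ell$-adic monodromy of a Mumford family is, up to isogeny and an \'etale cover, pulled back from a power of a Mumford family. It satisfies an exact mass formula. Nothing is assumed about its Newton polygon or its Higgs field.
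\end{abstract}

\maketitle

\section{Introduction}
By Deuring's mass formula, a fine modular curve of Euler characteristic $\chi$ has $\frac{p-1}{2}|\chi|$ supersingular points in good characteristic $p$. Sheng and Zuo \cite{SZ} found the analogue for the families introduced by Mumford \cite{Mu} and generalized in \cite{VZ}. Let $F$ be a totally real field of degree $d\geq2$, and $D$ a quaternion algebra over $F$ with exactly one split real place. The corestriction of $D$ to $\Q$ yields an abelian scheme $X\to M$ over a compact Shimura curve, called a Mumford family. For a prime $\fp$ of $F$ over $p$, put
$$n=[F_\fp:\Q_p],\qquad q=|\sO_F/\fp|.$$
The main theorem of \cite{SZ} assumes that $d\geq3$, that $p\geq 5$ is prime to the discriminants of $F$ and $D$, and that the level is hyperspecial. It says that modulo $\fp$ the Newton jumping locus $\sS$ consists of $(q-1)(g-1)$ supersingular points, $g$ being the genus of the base. Our first result has no condition on $p$.

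\begin{theorem}[\S\ref{proofA}]\label{A}
Let $\fp$ be any prime of $F$.
\begin{itemize}
\item[(i)] If $D$ is ramified at $\fp$, every fiber of $X\to M$ has potentially good, supersingular reduction.
\item[(ii)] If $D$ is split at $\fp$ and the family is maximal at $\fp$ (Definition \ref{max}), then it has a good reduction $X_0\to M_0$. The generic slopes are $i/n$ for $0\leq i\leq n$, with multiplicities proportional to $\binom ni$. The jumping locus consists of supersingular points, and
$$|\sS|=(q-1)(g-1).$$
\end{itemize}
\end{theorem}

Our main result concerns families given only in characteristic $p$. Let $C$ be a smooth projective connected curve of genus $g$ over $k=\bar{\mathbb F}_p$, and $f:A\to C$ an abelian scheme. Fix a prime $\ell\neq p$. The \emph{monodromy algebra} $\fg_A$ is the Lie algebra of the algebraic monodromy group of $\HH=R^1f_*\bar\Q_\ell$. We say that $A$ is \emph{of Mumford type} if $\fg_A\cong\mathfrak{sl}_2^d$ with $d\geq2$, acting by copies of the tensor product of the $d$ standard representations.

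Whenever $\fg_A\cong\mathfrak{sl}_2^d$, the simple factors become local systems on an \'etale cover of $C$, and they descend to a finite field. The traces of a Frobenius element on them are the conjugates of one element of an \'etale $\Q$-algebra of degree $d$. We call it the \emph{trace algebra} of $A$ (see \S\ref{S3}).

\begin{theorem}[Proposition \ref{NP}, \S\ref{proofB}]\label{B}
Let $p$ be any prime, and let $A\to C$ be of Mumford type.
\begin{itemize}
\item[(i)] The trace algebra is a totally real field $F$, and there is exactly one prime $\fp$ of $F$ at which the traces are not all integral. The generic Newton polygon is as in Theorem \ref{A} (ii). The jumping locus $\sS$ is nonempty and consists of supersingular points.
\item[(ii)] There are a Mumford family attached to $F$ and maximal at $\fp$, a finite \'etale cover $C'\to C$, and a finite separable morphism $\phi:C'\to M_0$, such that $A_{C'}$ is isogenous to a power of $\phi^*X_0$.
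\item[(iii)] The ramification index $e_x$ and the different exponent $\delta_x$ of $\phi$ at a point of $C'$ depend only on $A$ and on the image $x$ of that point in $C$. One has
\begin{equation}\label{mass}
\sum_{x\in\sS}e_x+\frac{q-1}{2}\sum_{x\in C(k)}\delta_x=(q-1)(g-1).
\end{equation}
In particular $|\sS|\leq(q-1)(g-1)$, with equality if and only if $\phi$ is \'etale.
\end{itemize}
\end{theorem}

The method also covers other representations. Suppose $\fg_A\cong\mathfrak{sl}_2^d$ with $d\geq2$. Call $A$ \emph{minuscule} if each irreducible constituent of the action is the tensor product of the standard representations of some subset of the factors. At a general point the $i$-th factor has slopes $-s_i,0,s_i$ with $s_i\geq0$, and we call $\sum s_i$ the \emph{gap} of $A$. It is a positive integer, and it equals one for Mumford type.

\begin{theorem}[\S\ref{proofB}]\label{Cthm}
Let $A\to C$ be minuscule of gap one. Then there are $F$, $\fp$, $X_0\to M_0$, $C'$ and $\phi$ as in Theorem \ref{B}, with the isogeny replaced by an isomorphism of local systems $\fg_A|_{C'}\cong\phi^*\fg_{X_0}$. The jumping locus of $A_{C'}$ is the preimage of that of $X_0$, and Theorem \ref{B} (iii) holds.
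\end{theorem}

\begin{remark}
For the Shimura curve itself the number $(q-1)(g-1)$ is classical; see \cite{Ih} and \S12 of \cite{Gr}. Noot \cite{No} classified the Newton polygons of reductions of Mumford's fourfolds, and integral models at ramified primes exist in great generality \cite{PR}. Theorem \ref{A} ties the family directly to the model of Carayol \cite{Car}.

The closest predecessor of Theorem \ref{B} is the work of Xia \cite{X1,X2,X3}. In \cite{X3} he treats fourfolds of Mumford type for $p>3$. He assumes an ordinary fiber with unramified maximal Frobenius torus, and also a maximal Higgs field in order to obtain a good reduction. Jiang \cite{Ji} proves the characteristic $p$ Mumford--Tate conjecture for such fourfolds when they are ordinary and have unramified $p$-adic monodromy. Non-ordinary forms of that conjecture are formulated in \cite{BJ}. The ordinary case is the case $n=1$ above. For general bounds on jumping loci see \cite{Ts}.

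We do not treat levels that are not maximal at $\fp$, nor families that are non-minuscule or of larger gap.
\end{remark}

The paper is organized as follows. In \S\ref{S2} we study Drinfel'd's divisible modules, and form their tensor products by prismatic Dieudonn\'e theory. This is what allows $p=2$ and arbitrary ramification. In \S\ref{S3} crystalline companions are used to attach such a module to $A$ and to classify the Newton polygons. Theorem \ref{A} is proved in \S\ref{S4}. In \S\ref{S5} we show that, after an isogeny, the module becomes everywhere versal on the normalized image of the curve in the moduli space. This replaces the hypothesis on the Higgs field. We then lift to characteristic zero and deduce \eqref{mass}.

Throughout, curves are smooth, projective and connected. We write $W=W(k)$, and $\Omega$ for an algebraic closure of $W[1/p]$. The letter $E$ denotes a finite extension of $W[1/p]$ in $\Omega$, which is enlarged when necessary.

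\section{Divisible modules of height two and their tensor products}\label{S2}
Let $L$ be an extension of $\Q_p$ of degree $n$, with ring of integers $\sO$, uniformizer $\pi$ and residue cardinality $q=p^r$.

\begin{definition}
An \emph{$\sO$-divisible module} over $T$ is a $p$-divisible group $\sG$ of dimension one and height $2n$ with an action of $\sO$. The action on the Lie algebra defines the \emph{structure map} $\sO\to\sO_T$.
\end{definition}

A geometric fiber in characteristic $p$ has either the slopes $0,\frac1n$ or the single slope $\frac1{2n}$. In the second case it is called supersingular.

\subsection{Deformations and the supersingular locus}
The Dieudonn\'e crystal of $\sG$, evaluated on a square zero thickening $R'\to R$ of $\sO$-algebras, is locally free of rank two over $\sO\otimes_{\Z_p}R'$. Let $H_{R'}$ be the submodule on which $\sO$ acts through the structure map. As $\sO$ is monogenic, it is a direct summand of rank two over $R'$. By Grothendieck--Messing theory, liftings of $\sG$ to $R'$ correspond to liftings of the Hodge line $\omega\subset H_R$ to $H_{R'}$. Hence a module over $k$ has universal deformation ring $\breve\sO[[t]]$, where $\breve\sO$ is the completed strict henselization of $\sO$.

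Now let $\sG$ be defined over a curve $C$ of genus $g$ over $k$. The connection gives the Kodaira--Spencer map $\theta:\omega\to(H/\omega)\otimes\Omega^1_C$. For $x\in C(k)$ let $u\in\hat\sO_{C,x}$ be the image of $t$ under the classifying map, and put
$$\sR(\sG,x)=k[[u]]\subset\hat\sO_{C,x}.$$
At $x$ the map $\theta$ is $du$ up to a unit. So $\theta\neq0$ if and only if this extension of rings is finite and generically separable. We call $\sG$ \emph{versal} if $\theta$ is an isomorphism, that is, if $\sR(\sG,x)=\hat\sO_{C,x}$ for all $x$.

Multiplication by $\pi$ factors as $V\circ\Fr^r$. The Hasse invariant $h=V^*:\omega\to\omega^q$ vanishes exactly at the supersingular points. At such a point $t$ can be chosen so that $h=u$ (\S4 of \cite{Dr}).

\begin{lemma}\label{count}
If $\theta\neq0$, then $\sG$ has at most $(q-1)(g-1)$ supersingular points, with equality if and only if $\sG$ is versal.
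\end{lemma}
\begin{proof}
On a lifting of $C$ the crystal is a bundle with connection. It splits according to the decomposition $\sO\otimes W=\prod_{j\in\Z/r}W_j$ into discrete valuation rings, and $H$ is isomorphic to the reduction modulo $\pi$ of one summand. A bundle with connection in characteristic zero has degree zero, so $\deg H=0$. Thus $\deg\omega\leq g-1$, with equality if and only if $\sG$ is versal. The section $h$ is nonzero and has $(q-1)\deg\omega$ zeros, which are simple in the versal case.
\end{proof}

For $\sO=\Z_p$ the next lemma is due to Xia \cite{X1}. It is a form of Mochizuki's canonical lifting \cite{Moc}.

\begin{lemma}\label{lift}
If $\sG$ is versal, then $(C,\sG)$ lifts to a smooth projective curve over $\breve\sO$ with an $\sO$-divisible module.
\end{lemma}
\begin{proof}
Suppose a lifting modulo $\pi^j$ is given, and let $U\subset C$ be open and affine. Over $U$ the pair lifts modulo $\pi^{j+1}$. The isomorphisms between two liftings of the scheme form a torsor under the vector fields on $U$. On a fixed lifting of the scheme, the liftings of the module have no automorphisms and form a torsor under $\Hom_U(\omega,H/\omega)$. Vector fields act on this torsor through $\theta$, hence simply transitively. So the lifted pair is unique up to unique isomorphism, and the local liftings glue. The resulting formal curve is algebraizable.
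\end{proof}

\begin{lemma}\label{isog}
Let $\sG$ and $\sG'$ be isogenous $\sO$-divisible modules over $C$ that are not generically supersingular. Then there are $b,c\geq0$ with $\sR(\sG,x)^{p^c}=\sR(\sG',x)^{p^b}$ for all $x$.
\end{lemma}
\begin{proof}
Let $\alpha:\sG\to\sG'$ be an isogeny. At the geometric generic point $\sG=\sG^0\times L/\sO$, and every finite subgroup scheme of $\sG^0$ is a Frobenius kernel. Let $\pi^{-a}\sO/\sO$ be the \'etale part of $\ker\alpha$. For large $b$ and suitable $c$, the isogenies $\Fr^b\circ\alpha$ and $\Fr^c\circ\pi^a$ have the same kernel at that point. By flatness they have the same kernel over $C$. Thus $\sG^{(p^c)}\cong\sG'^{(p^b)}$. Finally $\sR(\sG^{(p)},x)=k[[u^p]]=\sR(\sG,x)^p$.
\end{proof}

Our $F$-isocrystals are convergent; see \cite{Ke} for the basic facts. An $L$-linear one is one with an action of $L$, and its rank is counted over $L$. By \cite{dJ}, $p$-divisible groups over $C$ are anti-equivalent to Dieudonn\'e crystals. For $L=\Q_p$, compare the next statement with \cite{X1,Kr}.

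\begin{proposition}\label{lattice}
Let $(\sV,\varphi)$ be an $L$-linear $F$-isocrystal of rank two on $C$. Assume that its generic slopes are $0,\frac1n$ and that its Newton polygon is not constant. Then $\sV$ comes from an $\sO$-divisible module with $\theta\neq0$.
\end{proposition}
\begin{proof}
Write $\sV=\bigoplus\sV_j$ according to $\prod W_j$, and put $\Phi=\varphi^r:\Fr^{r*}\sV_0\to\sV_0$. Its generic slopes are $0,1$ for the valuation with $v(\pi)=1$. On a formal lifting of $C$, the bundle $\sV_0$ has a locally free lattice $N_0$ stable under $\sO$ and the connection. Indeed, saturate any coherent lattice under both, which is possible by convergence, and take the double dual. Such a lattice is a crystal. Let $c\geq0$ be least such that $\psi=\pi^c\Phi$ maps $\Fr^{r*}N_0$ into $N_0$, and choose $N_0$ with $c$ minimal.

Suppose $c>0$. At the generic point of $C$ there are bases in which $\psi(e_1)=f_1$ and $\psi(e_2)=\pi^{2c+1}f_2$. The saturated image of $\psi$ modulo $\pi$ is a horizontal line subbundle $I\subset N_0/\pi$. Both slopes of $\psi$ are positive, so $\psi$ is nilpotent modulo $\pi$ and kills $\Fr^{r*}I$. Let $N_0'\subset N_0$ be the preimage of $I$. It is again a lattice of the above kind, and generically
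$$N_0'=\langle f_1,\pi f_2\rangle,\qquad\Fr^{r*}N_0'=\langle\pi e_1,e_2\rangle.$$
So $\psi(\Fr^{r*}N_0')\subset\pi N_0'$, contradicting minimality. Hence $c=0$, and $\det\Phi$ is $\pi$ times a unit. Therefore $N=\bigoplus_{j=0}^{r-1}\varphi^j(\Fr^{j*}N_0)$ is a Dieudonn\'e crystal, and it defines an $\sO$-divisible module $\sG$.

For any such $\sG$, the section $h$ is nonzero and has a zero, so $\deg\omega>0$. Choose $\sG$, with crystal $N$, such that this degree is minimal. If $\theta=0$, the preimage $N'\subset N$ of $\omega\subset N/p$ is a subcrystal, and $\varphi/p$ identifies $\Fr^*N'$ with $N$. By faithful flatness $N'$ is a Dieudonn\'e crystal. Its module $\sG'$ satisfies $\sG'^{(p)}\cong\sG$, so $\deg\omega_{\sG'}=\frac1p\deg\omega$, a contradiction.
\end{proof}

\subsection{Tensor products}\label{tensor}
Let $T$ be a curve over $k$, or $\mathrm{Spec}\,k[[t]]$, or a smooth formal curve over $\sO_E$. Locally $T$ has a quasi-syntomic perfectoid cover, obtained by extracting $p$-power roots of a coordinate and of a uniformizer. For such $T$ the theorem of Ansch\"utz and Le Bras \cite{ALB} needs no admissibility condition (see \cite{IKY}). After dualizing, it reads as follows.

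\emph{There is an equivalence $\sG\mapsto(P(\sG),\beta)$, compatible with base change, between $p$-divisible groups over $T$ and crystals $P$ in vector bundles on the prisms $(R,I)$ over $T$, equipped with a map $\beta:P\to\varphi^*P$ whose cokernel is killed by $I$. The cokernel is $\mathrm{Lie}(\sG)\otimes R/I$ up to a twist by a line bundle. In characteristic $p$, $P(\sG)$ is dual to the usual Dieudonn\'e crystal. In mixed characteristic, its \'etale realization is $T_p\sG$.} For the last assertion see also \S3 of \cite{DLMS}.

Let $\sG$ be an $\sO$-divisible module. Then $P=P(\sG)$ is locally free of rank two over $\sO\otimes R$. Indeed, by Nakayama's lemma this can be checked on the prisms $W(\kappa)$ with $\kappa$ algebraically closed, where it is classical. We apply two constructions to $P$.

(a) Let $\Lambda$ be a lattice in a $\Q_p$-representation of $\mathrm{Res}_{L/\Q_p}\GL_2$ which over $\bar\Q_p$ is a sum of copies of the tensor product of the $n$ standard representations. Assume that $\Lambda\otimes W$ is stable under $\GL_2(\sO\otimes W)$. The matrix coefficients are polynomials on $M_2(\sO)\cong\Z_p^{4n}$. They take integral values on a set of $W$-points that is Zariski dense modulo $p$, so they have integral coefficients. Gluing by these polynomials defines a locally free $R$-module $\Lambda(P)$, functorial for all $\sO\otimes R$-linear maps.

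(b) Let $L'\supset L$ be finite and Galois over $\Q_p$, with ring of integers $\sO'$. Assume that the structure map of $\sG$ has been extended to $\sO'$, and let $\sL$ be the pull-back to $T$ of a Lubin--Tate group of $L'$. Let $J\subset\Hom(L,L')$ and $\Sigma\subset\Gal(L'/\Q_p)$ be subsets such that $\gamma|_L\notin J$ for all $\gamma\in\Sigma$. With the outer tensor products taken over $\sO'\otimes R$, put
$$P_{J,\Sigma}=\bigotimes_{\tau\in J}(P\otimes_{\sO,\tau}\sO')\otimes\bigotimes_{\gamma\in\Sigma}(P(\sL)\otimes_{\sO',\gamma}\sO').$$

\begin{proposition}\label{tens}
The crystals $\Lambda(P)$ and $P_{J,\Sigma}$ come from $p$-divisible groups $\Lambda(\sG)$ and $\sG_{J,\Sigma}$, whose formation commutes with base change. Their Tate modules, and their dual $F$-isocrystals, arise from those of $\sG$ and $\sL$ by the same constructions.
\end{proposition}
\begin{proof}
Both constructions commute with extension of scalars. So we need only show that $I$ kills the cokernel of the induced map $\beta$. Work locally, and let $\xi$ be the determinant of $\beta_\sG$ over $\sO\otimes R$. It generates the Fitting ideal of the cokernel, which is the kernel of the map $\sO\otimes R\to R/I$ induced by the structure map. Its norm to $R$ generates $I$.

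In (a), let $\beta^*$ be the adjugate matrix. Then $\Lambda(\beta)\Lambda(\beta^*)=\Lambda(\xi)$ is multiplication by the norm of $\xi$, as required.

In (b), let $\beta_\sL$ be given by $\xi'\in\sO'\otimes R$. The Fitting ideal argument, applied to $\sL$ with its action of $\sO$, shows that $N_{L'/L}(\xi')$ is $\xi$ times a unit. So $\tau(\xi)$ is $\prod_{\gamma|_L=\tau}\gamma(\xi')$ times a unit. The cokernel is killed by $\prod_{\tau\in J}\tau(\xi)\prod_{\gamma\in\Sigma}\gamma(\xi')$. By the condition on $\Sigma$ this divides $N_{L'/\Q_p}(\xi')$, which generates $I$.
\end{proof}

\section{Rank two companions and classification of the Newton polygons}\label{S3}
Fix embeddings of $\bar\Q$ into $\bar\Q_\ell$ and $\bar\Q_p$. Over a finite field $k_0$, write $c^{\deg}$ for the constant object of rank one with Frobenius $c$. We use the following result of Drinfel'd, Lafforgue (VII.6--7 of \cite{La}) and Abe (\S4.4 and the appendix of \cite{Abe}).

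\begin{theorem}\label{comp}
Let $V$ be an irreducible lisse $\bar\Q_\ell$-sheaf with trivial determinant on a curve over $k_0$. Its Frobenius polynomials have coefficients in a number field. Their roots have complex absolute value one and are units outside $p$. For $\gamma\in\Gal(\bar\Q/\Q)$ there is an irreducible sheaf ${}^\gamma V$ with the conjugate polynomials. There is also an irreducible $\bar\Q_p$-linear $F$-isocrystal with the same polynomials as $V$. Semisimple objects of either kind are determined by their Frobenius polynomials.
\end{theorem}

Let $A\to C$ satisfy $\fg_A\cong\mathfrak{sl}_2^d$. We write $\ad V$ for the traceless endomorphisms of $V$.

\begin{lemma}\label{factors}
After replacing $C$ by a finite \'etale cover and descending to a large $k_0$, there are sheaves $V_1,\dots,V_d$ of rank two and trivial determinant with
$$\fg_A=\bigoplus_i\ad V_i,\qquad\HH=\bigoplus_\rho\rho(V_1,\dots,V_d)\otimes U_\rho.$$
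Here $\rho$ runs over irreducible representations of $\SL_2^d$, and the $U_\rho$ are geometrically constant. Moreover, $V\mapsto{}^\gamma V$ permutes the $V_i$.
\end{lemma}
\begin{proof}
We may pass to any open subgroup of the arithmetic fundamental group. So assume that the arithmetic and geometric monodromy groups are connected. The first normalizes the second, and hence lies in the image of $\SL_2^d\times Z$, where $Z$ is the centralizer of $\fg_A$. The map from this product has finite kernel, so the representation lifts to it on an open subgroup. The component in $Z$ is geometrically finite, and becomes geometrically trivial after shrinking again. This gives the decompositions.

The constituents of $\End(\HH)$ have the form $\rho(V_1,\dots,V_d)\otimes c^{\deg}$. Since $\End(\HH)$ has rational Frobenius polynomials, $\ad{}^\gamma V_i$ is one of them. It has rank three, so it equals $\ad V_j\otimes c^{\deg}$ for some $j$. Self-duality gives $c^2=1$ and the determinant gives $c^3=1$. Thus ${}^\gamma V_i\cong V_j\otimes\chi$ with $\chi^2=1$. Only finitely many $\chi$ occur, and a further cover kills them.
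\end{proof}

The \emph{trace algebra} $F$ is the \'etale $\Q$-algebra that corresponds to this Galois action on $\{1,\dots,d\}$. Thus $\Hom(F,\bar\Q)=\{\tau_1,\dots,\tau_d\}$, and for each closed point $x$ there is $a_x\in F$ such that $\tau_i(a_x)$ is the Frobenius trace on $V_i$. The trace on $\ad V_i$ is $\tau_i(a_x^2-1)$. The action is determined by the sheaves $\ad V_i$, so $F$ does not depend on the choices.

The descent of coefficients in the next lemma is close to that of Krishnamoorthy \cite{Kr}.

\begin{lemma}\label{descent}
Let $\fq$ be a prime of $F$ over $p$, and $\pi$ a uniformizer of $L=F_\fq$. After enlarging $k_0$, there are an integer $s$ and an $L$-linear $F$-isocrystal $\sV_\fq$ of rank two with Frobenius polynomials $T^2-\pi^{s\deg x}a_xT+\pi^{2s\deg x}$.
\end{lemma}
\begin{proof}
Embed $L$ in $\bar\Q_p$ by some $\tau_i$, and let $\sV_i$ be the crystalline companion of $V_i$. It is defined over an extension of $L$, say of degree $b$, and it is isomorphic to its conjugates over $L$. Restriction of coefficients gives an $L$-linear $\sW$ with $\sW\otimes_L\bar\Q_p\cong\sV_i^{\oplus b}$. So $\End(\sW)$ is central simple of degree $b$ over $L$.

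Consider the constant $L$-linear $F$-isocrystal $Q$ of rank $b$ generated by one vector with the relation $(\varphi^r)^b=\pi^j$. Over a large $k_0$ its endomorphism algebra is central simple of degree $b$ and invariant $\pm j/b$, and its linearized Frobenius is a power of $\pi$. Choose $j$ such that $\End(Q)\cong\End(\sW)^{\rm op}$. Then $M_{b^2}(L)$ acts on $\sW\otimes_LQ$, and a primitive idempotent cuts out $\sV_\fq$.
\end{proof}

Normalize $v(\pi)=1$. By the Dieudonn\'e--Manin classification, the two slopes of $\varphi^r$ on $\sV_\fq$ at $x$ are either equal or both integral. So they differ by an \emph{integer} $m_\fq(x)\geq0$. If $\tau_i$ induces $\fq$, the slopes of $V_i$ at $x$ are
\begin{equation}\label{slopes}
\pm\frac{m_\fq(x)}{2[F_\fq:\Q_p]}.
\end{equation}
By semicontinuity $m_\fq(x)$ takes its maximum $m_\fq$ outside a finite set. The gap of $A$ is $\sum_\fq m_\fq$.

\begin{proposition}\label{NP}
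\begin{itemize}
\item[(i)] The gap is positive. If it equals one, then $F$ is a field and exactly one prime $\fp$ has $m_\fp\neq0$. In that case $\sS=\{x:m_\fp(x)=0\}$, and this set is nonempty.
\item[(ii)] If $A$ is of Mumford type, the gap equals one. The generic slopes are $i/n$ with multiplicities proportional to $\binom ni$, where $n=[F_\fp:\Q_p]$. The points of $\sS$ are supersingular.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Suppose that $m_\fq=0$ for all primes $\fq$ of some factor field of $F$. The components of the $a_x$ in this field are then algebraic integers whose conjugates are bounded by $2$. So they are finite in number. By \v Cebotarev's theorem this contradicts the density of the monodromy of $V_i$ in $\SL_2$. Hence every factor field contributes at least one to the gap.

Let the gap be one. By Lemma \ref{factors} and \eqref{slopes}, the Newton polygon of $A_x$ depends only on $m_\fp(x)\in\{0,1\}$. The two values give different polygons, since the sum of the squares of the slopes is a constant plus a positive multiple of $m_\fp(x)^2$. If $m_\fp(x)$ were constant, $\sV_\fp$ would have a slope filtration, contrary to its irreducibility.

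(ii) Here $\HH=V_1\otimes\dots\otimes V_d\otimes U$. At a general point, the difference between the extreme slopes of $\HH$ is the gap plus the corresponding difference for $U$. It is at most one. So the gap is one and $U$ has a single slope, necessarily $\frac12$. The rest follows from \eqref{slopes}.
\end{proof}

Assume now that the gap is one, and put $L=F_\fp$. Twisting by a constant object of rank one, we choose $s$ in Lemma \ref{descent} so that $\sV=\sV_\fp$ has generic slopes $0,\frac1n$. Then $q^{2s}=|k_0|$, so $\sV$ is determined by the $V_i$ and $\pi$. A change of $\pi$ twists $\sV$ by a constant unit-root object, which is trivial over $k$. Proposition \ref{lattice} gives an $\sO$-divisible module $\sG$ with isocrystal $\sV$ and $\theta\neq0$, defined on a finite \'etale cover of $C$. We call it \emph{a module attached to $A$}. Its supersingular points are the points over $\sS$. For $x\in C(k)$ choose a point $x_1$ of the cover above $x$, and put
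$$\sR_x=\sR(\sG,x_1)\subset\hat\sO_{C,x}.$$

\begin{lemma}\label{intrinsic}
Let $\nu:C\to Z$ be a finite morphism of curves, and $B\to Z$ an abelian scheme with $\fg_A\cong\nu^*\fg_B$ as local systems. Then $B$ has gap one, with the same $F$ and $\fp$, and $\sS_A=\nu^{-1}(\sS_B)$. For $z=\nu(x)$ there are $b,c\geq0$ with
$$\sR_x^{p^c}=(\nu^*\sR_z)^{p^b}.$$
If $\nu$ is separable, then $\sR_x=\nu^*\sR_z$. In particular $\sR_x$ is independent of all choices.
\end{lemma}
\begin{proof}
Pass to a pointed \'etale cover of $C$ that maps to both chosen covers. As in the proof of Lemma \ref{factors}, the sheaves $V_i$ of $A$ and of $\nu^*B$ agree up to quadratic characters. So they agree on a further cover. Hence the data $F$, $a_x$, $m_\fq(x)$ and $\sV$ agree, and the attached modules are isogenous. Lemma \ref{isog} gives the displayed equality. If $\nu$ is separable, $\hat\sO_{C,x}$ is generically separable over both subrings, and comparing inseparable degrees gives $b=c$.
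\end{proof}

\section{A Mumford family at an arbitrary prime}\label{S4}
\subsection{The family and its base curve}
Let $F$ and $D$ be as in the introduction, and let $\tau$ be the split real place. Let $H_\Q$ be the simple module of the corestriction of $D$. The group $D^*$ acts on it through the norm map $\Nm$. Over $\bar\Q$ this is one or two copies of the tensor product of the $d$ standard representations. Let $D^1$ be the group of elements of reduced norm one, and $G\subset\GL(H_\Q)$ its image as an algebraic group. The center of $G$ is $\{\pm1\}$, and $G^{\rm ad}(\Q)=D^*/F^*$. The algebra $\Delta=\End_G(H_\Q)$ is a central division algebra over $\Q$.

A point of the upper half plane $\fH$ is a complex structure on $\R^2$. Through the factor $\tau$ it defines a polarizable Hodge structure on $H_\Q$. A torsion free arithmetic group $\Gamma\subset G(\Q)$ and a $\Gamma$-stable lattice $H_\Z$ therefore give a polarized abelian scheme $X\to M=\Gamma\backslash\fH$. This is the Mumford family \cite{Mu,VZ}. To reduce it at $\fp$, we choose an isomorphism $\iota:\C\to\Omega$ such that $\iota\tau$ induces $\fp$. We regard the family, with its action of $\Delta$ up to isogeny, as defined over $E$. Put $L=F_\fp$.

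\begin{definition}\label{max}
The family is \emph{maximal at $\fp$} if, for some isomorphism $D_\fp\cong M_2(L)$, the following hold. First, $\Gamma=G(\Q)\cap K$ for a compact open $K\subset G(\mathbb A_f)$ containing $\Nm\,\SL_2(\sO)$. Second, $H_\Z\otimes W$ is stable under $\Nm\,\GL_2(\sO\otimes W)$.
\end{definition}

The geometric components of the families in \cite{SZ} are of this kind. We need the following results of Carayol (\S\S4--6 of \cite{Car}) and \v Cerednik (\cite{Ce}, see also \cite{Va}), stated for a connected component.

\begin{theorem}\label{models}
Let $K_\fp$ be $\SL_2(\sO)$ if $D$ is split at $\fp$, and $D^1(L)$ otherwise. Let $K^\fp$ be a sufficiently small compact open subgroup of the finite adelic points of $D^1$ away from $\fp$. Put $\Gamma_1=D^1\cap K_\fp K^\fp$ and $M_1=\Gamma_1\backslash\fH$.
\begin{itemize}
\item[(i)] In the ramified case, $M_1$ has a regular projective model over $\sO_E$ whose special fiber has only rational components.
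\item[(ii)] In the split case, $M_1$ has a smooth projective model $\sM_1$ over $\sO_E$, and shrinking $K^\fp$ gives finite \'etale covers of $\sM_1$. The model carries an $\sO$-divisible module $\sG$ that is versal on the special fiber. On the geometric generic fiber, $T_p\sG$ is the local system given by $\Gamma_1\to\SL_2(\sO)$.
\end{itemize}
\end{theorem}

The next two lemmas are in the spirit of \cite{No}.

\begin{lemma}\label{graph}
Suppose that $X$ has a level $\ell^2$ structure, and let $\sM$ be a projective model of $M$ over $\sO_E$. Let $\tilde\sM$ be the normalized closure of the graph of $M$ in the product of $\sM$ with the moduli scheme of polarized abelian varieties with level. Then $\tilde\sM\to\sM$ is proper.
\end{lemma}
\begin{proof}
By the valuative criterion, it suffices to show that $X$ has good reduction at every discrete valuation of $E(M)$ whose ring contains $\sO_E$. As $d\geq2$, the theorems of Jordan and \v Cebotarev give a prime $\ell'\neq p$ over which $F$ has no place of local degree one. Let $\sigma$ be an element of inertia acting on $V_{\ell'}X$. The level structure forces semistable reduction, so $\eta=\sigma-1$ satisfies $\eta^2=0$.

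Now $\sigma$ normalizes the geometric monodromy group $G$ and commutes with $\Delta$. Hence the traceless element $\eta=\log\sigma$ lies in $\mathrm{Lie}\,G\otimes\Q_{\ell'}$. Write $\eta=\sum\eta_i$ along the geometric factors. From $0=\eta^2=2\sum_{i<j}\eta_i\eta_j$ we see that at most one $\eta_i$ is nonzero. The Galois group of $\Q_{\ell'}$ fixes no factor, so $\eta=0$. The criterion of N\'eron--Ogg--Shafarevich applies.
\end{proof}

Let $F'\subset D$ be a totally imaginary quadratic extension of $F$. It fixes a point $z\in\fH$, and $X_z$ has complex multiplication. Over a large finite field, the Frobenius of the reduction of $X_z$ is a rational point of its Mumford--Tate torus. Let $w\in F'^*$ represent its image in $D^*/F^*$, and put $\zeta=w/\bar w$. The values of the roots of $G$ on this Frobenius are the conjugates of $\zeta$.

\begin{lemma}\label{CM}
The element $\zeta$ fails to be a unit at a prime $\mathfrak P|p$ of $F'$ if and only if $\mathfrak P$ lies over $\fp$ and $\fp$ splits in $F'$.
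\end{lemma}
\begin{proof}
The roots are indexed by the embeddings of $F'$. The Hodge cocharacter pairs to $1$ and $-1$ with the two roots over $\tau$, and to zero with the others. By the formula of Shimura--Taniyama, $v_{\mathfrak P}(\zeta)$ is a nonzero multiple of the sum of these pairings over the embeddings that induce $\mathfrak P$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{proofA}
(i) The isogeny classes of the fibers do not depend on $\Gamma$ and $H_\Z$. So we may take $M=M_1$, with a level structure. By Lemma \ref{graph}, $X$ extends over a model obtained from that of Theorem \ref{models} (i) by blowing up closed points. Its special fiber is connected and has rational components. An abelian scheme over $\mathbb P^1_k$ has constant Newton polygon, so the polygon is constant on the whole special fiber. The prime $\fp$ splits in no $F'\subset D$, so a CM fiber has supersingular reduction by Lemma \ref{CM}.

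(ii) \emph{Step 1: reduction to $M_1$.} The image of $K$ in $\mathrm{PGL}_2(L)$ fixes a point of the Bruhat--Tits tree. This must be the unique fixed point of $\SL_2(\sO)$, so $K$ normalizes $\SL_2(\sO)$. Take $K^\fp$ small and normalized by $K$. Then $M_1\to M$ is an \'etale Galois cover.

As the genus is at least two, the Galois group acts on $\sM_1$, and acts faithfully on its special fiber. The fixed scheme of a nontrivial element is a Cartier divisor with no horizontal and no vertical component, so it is empty. Thus the quotient is a smooth model of $M$, and $\sM_1$ is \'etale over it. An extension of the polarized abelian scheme to $\sM_1$ descends to the quotient, and both sides of the mass formula are multiplied by the degree of the cover. So assume $M=M_1$ and $\sM=\sM_1$, with a level structure.

\emph{Step 2: the Tate module.} By Theorem \ref{models} (ii), for each $\fq|p$ other than $\fp$ the map $\Gamma_1\to D^1(F_\fq)$ defines a representation $\rho_\fq$ of $\pi_1(\sM)$. Let $\rho_\fp$ be the representation of $\pi_1(M_E)$ on $T_p\sG$. Together they give $\rho:\pi_1(M_E)\to(D\otimes\Q_p)^*$.

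The representation on $T_pX$ agrees with $\Nm\circ\rho$ on the geometric fundamental group. So their ratio takes values in $\Delta\otimes\Q_p$. It also commutes with $\Delta$, and is therefore a scalar character $\chi$ of $\Gal(\Omega/E)$. At an $E$-point the determinants of both representations are the $(\dim X)$-th power of the cyclotomic character, because $\sG$ has dimension one. So $\chi$ has finite order, and we enlarge $E$ to make it trivial.

Put $\Lambda=H_\Z\otimes\Z_p$. Proposition \ref{tens} gives $\Lambda(\sG)$ on the formal completion of $\sM$, and hence on $\sM$. Let $T$ be the henselization of $\sM$ at a point $x$ of the special fiber. The $\rho_\fq$ with $\fq\neq\fp$ are trivial on $T$. So $T_pX\cong T_p\Lambda(\sG)$ over $T[1/p]$.

\emph{Step 3: good reduction.} By Tate's theorem \cite{Ta}, $X[p^\infty]\cong\Lambda(\sG)$ over the normal scheme $\tilde\sM\times_\sM T$. So the $p$-divisible group is constant on the fiber of $\tilde\sM$ over $x$. By Serre--Tate theory, each component of this fiber maps to a point of the moduli scheme. That map is finite, so the fiber is finite. By Lemma \ref{graph} and Zariski's main theorem, $\tilde\sM=\sM$. Thus $X$ extends over $\sM$, and $X_x[p^\infty]\cong\Lambda(\sG)_x$.

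\emph{Step 4: the count.} The slopes of $\Lambda(\sG)_x$ are the sums of $n$ slopes of $\sG_x$. This gives the stated polygons, and shows that $\sS$ is the supersingular locus of $\sG$. Lemma \ref{count} finishes the proof.\qed

\begin{proposition}\label{trace}
In the situation of Theorem \ref{A} (ii), $X_0\to M_0$ is of Mumford type. Its trace algebra is $F$, and the prime of Proposition \ref{NP} is $\fp$. Moreover $\sR_z=\hat\sO_{M_0,z}$ for all $z$.
\end{proposition}
\begin{proof}
Specialization of fundamental groups is surjective, so the monodromy group is $G$. Its factors are indexed by the embeddings $\tau_i$ of $F$.

By weak approximation, choose $F'\subset D$ split at $\fp$, and ramified at exactly one prime over some large rational prime that splits completely in $F$. Then $F'$ has no proper CM subfield. Indeed, such a subfield would make the number of these ramified primes divisible by its index. By Lemma \ref{CM}, $\zeta\neq\pm1$. So $\zeta$ generates $F'$, and $\zeta+\zeta^{-1}$ generates $F$.

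At the reduction of this CM point, the Frobenius traces on the factors are the distinct numbers $1+\tau_i(\zeta+\zeta^{-1})$. Hence the $\gamma$-companion of the factor $\tau_i$ is the factor $\gamma\tau_i$, and the trace algebra is $F$. The element $\zeta+\zeta^{-1}$ is not integral at $\fp$, which identifies the prime. Finally, a module attached to $X_0$ is versal by Theorem \ref{A} (ii) and Lemma \ref{count}.
\end{proof}

\section{Versality, lifting to characteristic zero and the mass formula}\label{S5}
In this section $A\to C$ is minuscule of gap one. By Proposition \ref{NP} this includes every family of Mumford type.

\subsection{Descent to a versal family}
\begin{proposition}\label{Theta}
Over a finite \'etale cover of $C$ carrying an attached module $\sG$, some power of $A$ is isogenous to an abelian scheme $B$ with
$$B[p^\infty]\cong\Theta(\sG):=\prod_a\sG_{J_a,\Sigma_a}\otimes_{\sO'}\U_a.$$
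Here the product is finite, the $(J_a,\Sigma_a)$ are as in \S\ref{tensor} (b), and the $\U_a$ are \'etale $\sO'$-local systems.
\end{proposition}
\begin{proof}
The $F$-isocrystal $\sE$ of $A$ over $k_0$ is semisimple \cite{Pal}. By Theorem \ref{comp}, $\sE\otimes\bar\Q_p$ is therefore a sum of objects $\bigotimes_{i\in I}\sV_i\otimes c^{\deg}$, where $\sV_i$ is the companion of $V_i$. If $\tau_i$ induces $\fp$, then $\sV_i$ is a constant twist of $\sV\otimes_{L,\tau_i}\bar\Q_p$. Otherwise it is unit-root. So for a large Galois extension $L'$,
$$\sE\otimes L'\cong\bigoplus_a\Big(\bigotimes_{\tau\in J_a}\sV\otimes_{L,\tau}L'\Big)\otimes\sU_a,$$
where $\sU_a$ has a single slope $\lambda_a$, the same at all points.

The slopes of $\sE$ lie in $[0,1]$, so $0\leq\lambda_a\leq1-|J_a|/n$. Enlarge $L'$ so that $\lambda_an'$ is an integer, where $n'=[L':\Q_p]$. Exactly $n'(1-|J_a|/n)$ elements $\gamma$ satisfy $\gamma|_L\notin J_a$. Let $\Sigma_a$ consist of $\lambda_an'$ of them. Over $k$, the $a$-th summand is then the $F$-isocrystal of $\sG_{J_a,\Sigma_a}$ tensored with a unit-root object. By the theorem of Katz and Crew, the latter comes from an \'etale local system. So $A^{n'}[p^\infty]$ admits an isogeny to $\Theta(\sG)$, and we divide $A^{n'}$ by its kernel.
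\end{proof}

Replace $C$ by a cover as in the proposition, over which $B$ also has a polarization and a level $\ell^2$ structure. The moduli map is not constant, since the monodromy is infinite. Let $Z$ be the normalization of its image. Then $B=\nu^*B_Z$ for a finite morphism $\nu:C\to Z$ and an abelian scheme $B_Z\to Z$, again minuscule of gap one.

\begin{proposition}\label{versal}
A module attached to $B_Z$ is versal.
\end{proposition}
\begin{proof}
Let $z=\nu(x)$. Over $\hat\sO_{C,x}$ the $\U_a$ are trivial and $\sG$ descends to $\sR_x$. By Proposition \ref{tens}, $B[p^\infty]$ descends to $\sR_x$ as well. By Serre--Tate theory, the completed local ring of the moduli scheme therefore maps into $\sR_x$. The normalization of its image is $\hat\sO_{Z,z}$, and $\sR_x$ is normal. Hence
$$\sR_z\subset\hat\sO_{Z,z}\subset\sR_x.$$
By Lemma \ref{intrinsic}, $\sR_x$ is purely inseparable over $\sR_z$. But $\hat\sO_{Z,z}$ is generically separable over $\sR_z$, because $\theta\neq0$. So $\sR_z=\hat\sO_{Z,z}$.
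\end{proof}

\subsection{The lifted family}
\begin{proposition}\label{period}
Let $B\to Y$ be minuscule of gap one, with a versal attached module $\sG$. After replacing $Y$ by a finite \'etale cover, there are a Mumford family as in Theorem \ref{A} (ii) and a finite morphism $\phi:Y\to M_0$ with $\fg_B\cong\phi^*\fg_{X_0}$.
\end{proposition}
\begin{proof}
\emph{Step 1: a polarized lifting.} Isogenies and powers do not change $\fg_B$. So by Proposition \ref{Theta} we may assume $B[p^\infty]=\Theta(\sG)$. Lemma \ref{lift} lifts $(Y,\sG)$ to a pair $(\sY,\tilde\sG)$, which we consider over $\sO_E$. The $\U_a$ lift uniquely, so $\Theta(\tilde\sG)$ lifts $\Theta(\sG)$.

To obtain a polarization we adapt a device from the theory of mod\`eles \'etranges (cf.\ \cite{Car}). Let $\mathfrak o$ be the ring of integers of an imaginary quadratic field in which $p$ splits. A polarization $\lambda$ of $B$ and the form $\mathrm{Tr}(x\bar y)$ polarize $B\otimes\mathfrak o$. Its $p$-divisible group is $\Theta(\sG)\times\Theta(\sG)$, with both factors isotropic and paired by $\lambda$. Divide by the kernel of $\lambda$ in the second factor. The quotient is a polarized abelian scheme whose $p$-divisible group is $\Theta(\sG)\times\Theta(\sG)^t$ with the standard pairing. This lifts to $\Theta(\tilde\sG)\times\Theta(\tilde\sG)^t$. By the theorems of Serre--Tate and Grothendieck we get a polarized abelian scheme $\sB\to\sY$ whose special fiber is isogenous to $B^2$.

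Choose $\iota:\C\cong\Omega$. Let $\fg$ be the Lie algebra over $\Q$ of the algebraic monodromy group of the complex family $\sB_\C\to\sY_\C$. Specialization of fundamental groups is surjective, so $\fg\otimes\bar\Q_\ell=\fg_B$. Level structures on $\sB$ prime to $p$ define finite \'etale covers of $\sY$. We pass to such covers freely, and so assume that the algebraic monodromy group is connected.

\emph{Step 2: one non-compact factor.} At every point $\fg$ is a sub-Hodge structure of the endomorphisms of $H_1$ \cite{An}. Take $y\in\sY(\sO_E)$. By Proposition \ref{tens}, the Galois module $\fg\otimes\Q_p$ at $y$ is a subquotient of
$$\End_L(V_p\tilde\sG_y)\oplus\bigoplus_a\End_{L'}(\U_{a,y}\otimes\Q_p).$$
The second summand is a trivial Galois module. In the first, the Hodge--Tate weight $1$ has multiplicity one, since $\tilde\sG$ has dimension one. Hodge classes on abelian varieties over $E$ are compatible with the $p$-adic comparison isomorphism (\cite{Bl}, and \S5.6 of \cite{Moo}). Applied to the projector onto $\fg$, this shows that the Hodge and Hodge--Tate multiplicities of $\fg$ agree. So $\dim\fg^{-1,1}\leq1$, and this holds at every point.

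Thus the complex structure commutes with all geometric factors of $\fg$ but at most one. The factors commuting with it preserve a positive definite form, so they are compact. No $\Q$-simple factor is compact, since each receives a discrete Zariski dense subgroup. It follows that $\fg$ is $\Q$-simple, and is the Lie algebra of $D^1$ for a quaternion algebra $D$ over a totally real field $F_1$, split at exactly one real place $\tau$.

Let $\Gamma_Y\subset D^*/F_1^*$ be the adjoint image of the monodromy. On the factor $\tau$, the complex structure acts as $\ad j$ for a complex structure $j$ on $\R^2$. For a suitable isomorphism $D\otimes_\tau\R\cong M_2(\R)$, this defines an equivariant holomorphic map from the universal cover of $\sY_\C$ to $\fH$. It is not constant, as $\Gamma_Y$ is Zariski dense. Let $\fp_1$ be the prime of $F_1$ induced by $\iota\tau$.

\emph{Step 3: the level.} The group $\Gamma_Y$ is finitely generated, so its reduced norms form a finite subgroup of $F_1^*/F_1^{*2}$. Each nontrivial class is a non-square at some finite place not over $p$. After adding level prime to $p$, we therefore have $\Gamma_Y\subset D^1/\{\pm1\}$. Its preimage in $D^1$ is finitely generated and bounded at every finite place, so it lies in a maximal order $\sO_D$.

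Choose $H_\Z\subset H_\Q$ such that $H_\Z\otimes\hat\Z$ is stable under $\Nm\,\hat\sO_D^*$ and $H_\Z\otimes W$ is stable under $\Nm(\sO_D\otimes W)^*$. This is possible because the last group is bounded and Frobenius stable. Let $K\subset G(\mathbb A_f)$ be the group of elements that preserve this lattice and are trivial modulo $\ell^2$, and put $\Gamma=G(\Q)\cap K$. The map $G\to G^{\rm ad}$ has kernel $\{\pm1\}$ and is open on $\Q_\ell$-points. So after adding level at $\ell$, $\Gamma_Y$ lies in the image of $\Gamma$. We obtain a finite morphism $\sY_E\to M$ under which the monodromy algebras correspond.

\emph{Step 4: reduction.} Suppose that $D$ were ramified at $\fp_1$. Then $M$ would be covered by a curve as in Theorem \ref{models} (i), and its Jacobian would have toric reduction. But this Jacobian is a nonzero isogeny factor of that of $\sY_E$, which has good reduction. So $D$ is split at $\fp_1$, and the family is maximal at $\fp_1$.

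Let $\sM$ be the smooth model of $M$. Its special fiber contains no rational curve and $\sY$ is regular, so the morphism extends to $\sY\to\sM$. It has the same degree on both fibers, so $\phi:Y\to M_0$ is finite. The isomorphism of monodromy algebras specializes to $Y$.
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{Cthm}}\label{proofB}
Apply Proposition \ref{period} to $B_Z$, which is allowed by Proposition \ref{versal}. We get an \'etale cover $Y\to Z$ that maps to $M_0$. Let $C'$ be a component of $C\times_ZY$. Then $C'$ is finite \'etale over $C$, and there is a finite $\phi:C'\to M_0$ with $\fg_A|_{C'}\cong\phi^*\fg_{X_0}$. By Lemma \ref{intrinsic} and Proposition \ref{trace}, the field and the prime of this Mumford family are the $F$ and $\fp$ of $A$. In particular $F$ is totally real. With Proposition \ref{NP} this proves Theorem \ref{B} (i).

We may take $\phi$ separable. Indeed, $\phi$ is a separable morphism to a twist $M_0^{(p^{-b})}$ by an automorphism of $k$, followed by a relative Frobenius. The pull-back of $X_0$ by this Frobenius is isogenous to the corresponding twist of $X_0$. That twist is the reduction at $\fp$ of the same Mumford family, with $\iota$ composed with an extension to $\Omega$ of a power of the Frobenius of $W$.

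By Lemma \ref{intrinsic}, the jumping locus $\sS'$ of $A_{C'}$ is the preimage of that of $X_0$. Let $x'\in C'$ lie over $x\in C$. By the same lemma and Proposition \ref{trace},
$$\phi^*\hat\sO_{M_0,\phi(x')}=\sR_x\subset\hat\sO_{C,x}.$$
So $e_x$ and $\delta_x$ depend only on $A$ and $x$. Let $g'$ and $g_M$ be the genera of $C'$ and $M_0$. Theorem \ref{A} (ii) and the Hurwitz formula give
$$\sum_{x'\in\sS'}e_x=(q-1)(g_M-1)\deg\phi,\qquad\sum_{x'\in C'(k)}\delta_x=2g'-2-(2g_M-2)\deg\phi.$$
Add $\frac{q-1}2$ times the second equation to the first, and divide by the degree of $C'\to C$. This is \eqref{mass}. The equality $|\sS|=(q-1)(g-1)$ holds exactly when all $\delta_x$ vanish. We have proved Theorem \ref{Cthm} and Theorem \ref{B} (iii).

Finally let $A$ be of Mumford type. After a further \'etale cover, the cohomology sheaves of $A$ and of $\phi^*X_0$ both have the form $V_1\otimes\dots\otimes V_d\otimes U$, with the same $V_i$. Both families have a supersingular fiber. So for large $k_0$ the Frobenius acts on each $U$ by the scalar $|k_0|^{1/2}$. By the isogeny theorem of Zarhin and Mori \cite{Za}, a power of $A_{C'}$ is isogenous to a power of $\phi^*X_0$.

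The algebra $\End(\phi^*X_0)\otimes\Q$ contains $\Delta$. Its dimension is at most that of the commutant of the monodromy, which is $\dim\Delta$. So it is a division algebra, and $\phi^*X_0$ is simple. Hence $A_{C'}$ itself is isogenous to a power of $\phi^*X_0$, which is Theorem \ref{B} (ii).\qed

\begin{remark}
Any other family of Hodge type over the Shimura curve $M$ has the same monodromy algebra as $X$. If it has good reduction over $M_0$, then Lemma \ref{intrinsic} shows that its Newton polygon jumps at the same $(q-1)(g-1)$ points.
\end{remark}

\end{document}
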